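\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vi}{\mathtt{i}}
\newcommand{\vj}{\mathtt{j}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
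\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Epi}{Epi}

\begin{document}

\title[Monomorphism categories via tops and socles]{Almost split sequences in monomorphism categories for species via tops and socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, K\"ulshammer, Kvamme and Psaroudakis showed that the monomorphism category of a dualisable pro-species has almost split sequences, and that a generalised kernel functor produces them from almost split sequences over the tensor algebra or the preprojective algebra. We give a short proof, based on the fact that the top of the generalised kernel of a representation embeds into the socle of that representation. The proof uses no monads, derived functors or Gorenstein homological algebra. It needs no Krull--Schmidt hypothesis, and it shows that the split summands allowed in the original statements vanish.
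\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an Artin algebra $A$, taking kernels and cokernels gives inverse equivalences between the category of epimorphisms and the category of monomorphisms in $\modu A$. Ringel and Schmidmeier used these two functors to carry almost split sequences from the category of all homomorphisms into the two subcategories \cite[Lemma 3.1 and Proposition 3.2]{RS08}. Their result was extended to chains of homomorphisms in \cite{XZZ14}, and to generalised species by Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP19}. For species even the equivalence is no longer evident, and \cite{GKKP19} obtains it from relative Gorenstein homological algebra. The aim of this paper is to prove their theorem directly.

Let $Q$ be a locally bounded quiver, so that only finitely many paths start or end at any given vertex. A dualisable pro-species $\Lambda$ on $Q$, in the sense of \cite{Kul17}, consists of finite dimensional algebras $\Lambda_\vi$ over a fixed field, one for each vertex, and finite dimensional $\Lambda_\vj$-$\Lambda_\vi$-bimodules $\Lambda_\alpha$, one for each arrow $\alpha\colon\vi\to\vj$. Each $\Lambda_\alpha$ is projective on either side, and we fix bimodule isomorphisms
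\[
\Lambda_{\alpha^*}:=\Hom_{\Lambda_\vj}(\Lambda_\alpha,\Lambda_\vj)\cong\Hom_{\Lambda_\vi^{\op}}(\Lambda_\alpha,\Lambda_\vi).
\]
For a family $M=(M_\vi)$ of finite dimensional $\Lambda_\vi$-modules, put
\[
(XM)_\vi=\bigoplus_{t(\alpha)=\vi}\Lambda_\alpha\otimes_{\Lambda_{s(\alpha)}}M_{s(\alpha)},
\qquad
(YM)_\vi=\bigoplus_{s(\alpha)=\vi}\Lambda_{\alpha^*}\otimes_{\Lambda_{t(\alpha)}}M_{t(\alpha)}.
\]
An object of $\rep(\Lambda)$ is such a family together with a map $M_\inn\colon XM\to M$, or equivalently with the adjoint map $M_\out\colon M\to YM$. It lies in the monomorphism category $\Mono(\Lambda)$ if $M_\inn$ is injective, and in the epimorphism category $\Epi(\Lambda)$ if $M_\out$ is surjective. A subscript $\fd$ restricts to objects of finite total dimension, which is no restriction when $Q$ is finite. The generalised kernel functor $\nu^-$ and the relative inverse translation $\tau^-$ are defined by the exact sequence
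\[
0\to\nu^-M\to\bigoplus_{n\geq0}X^nM\xrightarrow{\ \xi\ }\bigoplus_{n\geq0}X^nYM\to\tau^-M\to0,
\]
where $\xi$ is the difference of the maps induced by $M_\out$ and by the coevaluation $M\to XYM$. The generalised cokernel functor $\nu$ is the left adjoint of $\nu^-$.

We prove the main theorem of \cite{GKKP19} in the following form.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $\Lambda$ be a dualisable pro-species on a locally bounded quiver.
\begin{enumerate}[(i)]
\item Both $\Mono_\fd(\Lambda)$ and $\Epi_\fd(\Lambda)$ have almost split sequences.
\item The image under $\nu^-$ of a right almost split morphism in $\rep(\Lambda)$ is a split epimorphism or is right almost split in $\Mono(\Lambda)$.
\item Suppose that $0\to A''\to A\to A'\to0$ is almost split in $\rep(\Lambda)$ and that $A'$ is a non-projective object of $\Epi(\Lambda)$. Then
\[
0\to\nu^-A''\to\nu^-A\to\nu^-A'\to0
\]
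is an almost split sequence in $\Mono(\Lambda)$.
\end{enumerate}
Parts (ii) and (iii) also hold for $\rep_\fd(\Lambda)$, and their duals hold for $\nu$.
\end{theorem}

The same argument gives the companion theorem of \cite{GKKP19} on the preprojective algebra $\Pi(\Lambda)$. Here $g^*\colon\modu\Pi(\Lambda)\to\rep(\Lambda)$ is the restriction functor.

\begin{theorem}[Proposition \ref{ringel} and Theorem \ref{preproj}]\label{B}
Let $\Lambda$ be as above.
\begin{enumerate}[(i)]
\item The pairs $(M,t)$ with $M\in\rep(\Lambda)$ and $t\colon\tau^-M\to M$ form a category equivalent to $\modu\Pi(\Lambda)$.
\item Suppose that $0\to B''\to B\to B'\to0$ is almost split in $\modu\Pi(\Lambda)$ and that $\nu^-g^*B'$ is not projective. Then its image under $\nu^-g^*$ is almost split in $\Mono(\Lambda)$ if $g^*B'\in\Epi(\Lambda)$, and is split exact otherwise.
\end{enumerate}
\end{theorem}

In \cite{GKKP19}, the almost split sequences in both theorems are obtained only up to a split direct summand. We prove both theorems for any abelian category with endofunctors $X$ and $Y$ satisfying the three conditions listed in the introduction of that paper. The only result from representation theory that we quote is the existence of almost split sequences over a locally bounded algebra, and it enters only in Theorem \ref{A}(i).

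The original proof constructs an ambidextrous adjunction between a free monad and a comonad, and obtains $\nu$ from Kvamme's theory of relative Nakayama functors \cite{Kva20}. It then establishes a relative Iwanaga--Gorenstein property, computes the kernel and cokernel of the unit by derived functors, and identifies $\Mono(\Lambda)$ with the relative Gorenstein projective objects. We replace all of these steps by two lemmas. By Lemma \ref{adjunction}, morphisms $N\to\nu^-M$ and $\nu N\to M$ are the solutions of the same equations. By Lemma \ref{key}, there is an embedding
\[
\Top\nu^-M\hookrightarrow\soc M,
\]
which is invertible for $M\in\Epi(\Lambda)$. Together with its dual, this shows that the counit $\nu\nu^-M\to M$ is injective on socles, and bijective on socles for $M\in\Epi(\Lambda)$. Nakayama's lemma then gives the equivalence $\Epi(\Lambda)\simeq\Mono(\Lambda)$. The results of \cite{GKKP19} on relative Gorenstein projective objects are thus neither used nor reproved.

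The abstract setup, the formulas for $\nu$ and $\nu^-$, and the functors $\Top$ and $\soc$ are taken from \cite{GKKP19}. The identity $\soc\nu=\Top$ is proved there on free representations, and is the closest precursor of Lemma \ref{key}. Tops are used to detect monomorphisms in the sequel \cite{GKKP23}. Other methods are available for the algebras $A\otimes\Bbbk Q$ with $Q$ finite and acyclic. There, Theorem \ref{A}(i) follows from functorial finiteness \cite{LZ13} and the theorem of Auslander and Smal{\o} \cite{AS81}. Kvamme \cite[Section 2.2]{Kva24} has a short proof along these lines. It uses restriction to $\Bbbk Q$, which a general species does not admit, and it does not address parts (ii) and (iii). For the same algebras, even with monomial relations, Zhang and Xiong \cite{ZX19} use a cotilting module to construct an equivalence between the two categories, which matches conditions on tops with conditions on socles.

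Section \ref{sec:notation} fixes our conventions. Section \ref{sec:adjoints} contains the formal argument that transports almost split morphisms along an adjunction. In Section \ref{sec:species} we collect elementary facts on representations and check that species fit the setup. The two lemmas and Theorem \ref{A} are proved in Section \ref{sec:nakayama}, and Theorem \ref{B} in Section \ref{sec:preprojective}.

\section{Notation}\label{sec:notation}

Functors are additive and subcategories are full. The notation $L\dashv R$ means that $L$ is left adjoint to $R$, and $\cC(C,D)$ is the group of morphisms $C\to D$ in $\cC$. The symbol $\bigoplus$ denotes a \emphbf{biproduct}: both the coproduct and the product exist, and the canonical map between them is invertible.

The following is in force from Section \ref{sec:species} on.

\begin{ass}\label{setup}
We are given endofunctors $X$ and $Y$ of an abelian category $\cC$ with the following properties.
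\begin{enumerate}[(i)]
\item There are adjunctions $X\dashv Y$ and $Y\dashv X$, which we fix.
\item For each $C\in\cC$, the biproducts $PC=\bigoplus_{n\geq0}X^nC$ and $IC=\bigoplus_{n\geq0}Y^nC$ exist.
\item If there is an epimorphism $XC\to C$ or a monomorphism $C\to YC$, then $C=0$.
\end{enumerate}
\end{ass}

By (i), the functors $X$ and $Y$ are exact and preserve products and coproducts. We reserve $\eta\colon\Id\to XY$ and $\varepsilon\colon YX\to\Id$ for the unit and counit of $Y\dashv X$.

Let $\cS$ be a subcategory of an abelian category. A morphism $g\colon B\to B'$ in $\cS$ is \emphbf{right almost split} in $\cS$ if the morphisms of $\cS$ ending in $B'$ which factor through $g$ are precisely those that are not split epimorphisms. The dual notion is \emphbf{left almost split}. A short exact sequence with terms in $\cS$ is \emphbf{almost split} in $\cS$ if its first map is left almost split and its second map is right almost split in $\cS$. An object is \emphbf{projective} (\emphbf{injective}) in $\cS$ if all short exact sequences in $\cS$ ending (starting) in it split. Finally, $\cS$ \emphbf{has almost split sequences} if each indecomposable non-projective object is the last term of one, and each indecomposable non-injective object is the first term of one.

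\section{Adjoint functors and almost split morphisms}\label{sec:adjoints}

Part (i) of the next theorem refines \cite[Theorem 3.1]{GKKP19}. Part (ii) replaces the passage to minimal morphisms in that paper, and is the reason why we need no Krull--Schmidt hypothesis. Parts (ii) and (iii) adapt to adjoint functors the known transfer of almost split sequences to a torsion class, for which see \cite{Hos83,LNP12}.

\begin{thm}\label{transfer}
Let $L\colon\cA\to\cB$ and $R\colon\cB\to\cA$ be functors between abelian categories with $L\dashv R$, and let $\cS$ be the essential image of $R$. Suppose that for every $B\in\cB$ the counit $c_B\colon LRB\to B$ is a monomorphism and $R(\Coker c_B)=0$.
\begin{enumerate}[(i)]
\item Let $g\colon B\to B'$ be right almost split in $\cB$. Then $Rg$ is right almost split in $\cS$ if $c_{B'}$ is invertible, and is a split epimorphism otherwise.
\item Let $f\colon B''\to B$ be left almost split in $\cB$. Then $Rf$ is left almost split in $\cS$ or a split monomorphism.
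\item Let $0\to B''\xrightarrow{f}B\xrightarrow{g}B'\to0$ be almost split in $\cB$. If $c_{B'}$ is not invertible, then its image under $R$ is split exact. If $c_{B'}$ is invertible and $\cA$ contains a non-split epimorphism $N\to RB'$ with $N\in\cS$, then its image is almost split in $\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u$ be the unit. Since $R$ is left exact, $R(c_B)$ is a monomorphism. The identity $R(c_B)u_{RB}=\id$ then shows that $u_N$ is invertible for all $N\in\cS$.

(i) Let $a\colon N\to RB'$ be a morphism in $\cS$, and let $b\colon LN\to B'$ be its adjoint, so that $a=R(b)u_N$. By adjunction, $a$ factors through $Rg$ if and only if $b$ factors through $g$, that is, if and only if $b$ is not a split epimorphism. If $b$ is a split epimorphism, then so is $a$. Hence every $a$ which is not a split epimorphism factors through $Rg$. Taking $a=\id$ and $b=c_{B'}$, we see that $Rg$ splits exactly when the monomorphism $c_{B'}$ is not invertible.

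(ii) Let $a\colon RB''\to N$ be a morphism in $\cS$ which is not a split monomorphism. Form the pushout
\[
\begin{tikzcd}
LRB''\arrow{r}{c_{B''}}\arrow{d}[swap]{La}&B''\arrow{d}{w}\\
LN\arrow{r}{i}&W.
\end{tikzcd}
\]
Then $i$ is a monomorphism with cokernel $\Coker c_{B''}$. As $R$ is left exact and vanishes on this cokernel, $\theta=R(i)u_N$ is invertible. The adjoint of the equation $wc_{B''}=iL(a)$ is $Rw=\theta a$. So $w$ is not a split monomorphism, and $w=w'f$ for some $w'$. Therefore $a=\theta^{-1}R(w')R(f)$ factors through $Rf$.

(iii) The sequence $0\to RB''\to RB\to RB'$ is exact, so the first claim follows from (i). In the second case $Rg$ is right almost split. The given epimorphism factors through it, so $Rg$ is an epimorphism. We thus have a non-split short exact sequence, and $Rf$ is left almost split by (ii).
\end{proof}

\section{Representations and species}\label{sec:species}

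Let $\cC$, $X$ and $Y$ satisfy Assumption \ref{setup}.

\begin{defn}
A \emphbf{representation} is an object $M\in\cC$ with a morphism $M_\inn\colon XM\to M$. Its adjoint under $X\dashv Y$ is denoted by $M_\out\colon M\to YM$. A morphism of representations is a morphism $a\colon N\to M$ in $\cC$ with $aN_\inn=M_\inn X(a)$, or equivalently $M_\out a=Y(a)N_\out$. We write $\cA$ for the category of representations. The subcategory $\Mono$ consists of those $M$ for which $M_\inn$ is a monomorphism, and $\Epi$ of those for which $M_\out$ is an epimorphism. The \emphbf{top} and the \emphbf{socle} are the functors $\cA\to\cC$ given by
\[
\Top M=\Coker M_\inn,\qquad\soc M=\Ker M_\out.
\]
\end{defn}

Since $X$ is exact, $\cA$ is abelian, with kernels and cokernels formed in $\cC$. We regard $PC$ and $IC$ as representations, where $(PC)_\inn$ is the inclusion of $XPC=\bigoplus_{n\geq1}X^nC$ and $(IC)_\out$ is the projection onto $YIC=\bigoplus_{n\geq1}Y^nC$.

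\begin{rmk}\label{duality}
Assumption \ref{setup} is preserved when $(\cC,X,Y)$ is replaced by $(\cC^\op,Y^\op,X^\op)$. This replaces $\cA$ by $\cA^\op$ and interchanges $\inn$ with $\out$, $\Mono$ with $\Epi$, $\Top$ with $\soc$, $P$ with $I$, and $\eta$ with $\varepsilon$. The dual of each statement below is understood in this sense, and needs no separate proof.
\end{rmk}

\begin{lem}\label{basic}
The following statements and their duals hold.
\begin{enumerate}[(i)]
\item The subcategory $\Mono$ is closed under subobjects and extensions.
\item The functor $\Top$ is right exact. It preserves short exact sequences whose last term lies in $\Mono$.
\item If $\Top M=0$, then $M=0$.
\item The functor $P\colon\cC\to\cA$ is exact, $PC$ lies in $\Mono$, and the projection $PC\to C$ identifies $\Top PC$ with $C$.
\item For $M\in\cA$, each $b\colon C\to M$ in $\cC$ extends uniquely to a morphism $PC\to M$ in $\cA$. Its components are $b_0=b$ and $b_{n+1}=M_\inn X(b_n)$.
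\end{enumerate}
\end{lem}

\begin{proof}
For an exact sequence $0\to K\to M\to N\to0$ in $\cA$, the snake lemma gives an exact sequence
\[
0\to\Ker K_\inn\to\Ker M_\inn\to\Ker N_\inn\to\Top K\to\Top M\to\Top N\to0.
\]
This proves (i) and (ii), while (iii) is Assumption \ref{setup}(iii). The functor $P$ is right exact as a coproduct of exact functors, and left exact as their product. The rest of (iv), and (v), are read off from the definition of $(PC)_\inn$.
\end{proof}

\begin{ex}\label{species}
Let $\Lambda$, $X$ and $Y$ be as in the introduction. Take for $\cC$ either $\prod_\vi\modu\Lambda_\vi$ or its subcategory of finitely supported families. Then $\cA$ is $\rep(\Lambda)$ or $\rep_\fd(\Lambda)$, respectively. We check Assumption \ref{setup}. For $\alpha\colon\vi\to\vj$, projectivity and dualisability give
\[
\Lambda_{\alpha^*}\otimes_{\Lambda_\vj}-\cong\Hom_{\Lambda_\vj}(\Lambda_\alpha,-),\qquad
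\Lambda_\alpha\otimes_{\Lambda_\vi}-\cong\Hom_{\Lambda_\vi}(\Lambda_{\alpha^*},-).
\]
So the two tensor functors are adjoint on both sides. The sums defining $X$ and $Y$ are finite, and (i) follows. Once $n$ exceeds the length of every path starting or ending at $\vi$, we have $(X^nC)_\vi=0=(Y^nC)_\vi$. Thus $PC$ and $IC$ are finite sums at each vertex. They are finitely supported if $C$ is, and (ii) follows. An epimorphism $XC\to C$ yields epimorphisms $X^nC\to C$ for all $n$, which forces every $C_\vi$ to vanish. This and the dual argument give (iii).

Only the two-sided adjunctions along the arrows were used here, so the phyla of \cite[Section 4]{GKKP19} on locally bounded quivers are covered as well.
\end{ex}

\section{The relative Nakayama functors}\label{sec:nakayama}

\begin{defn}
For $M\in\cA$, let $\xi_M\colon PM\to PYM$ be the morphism in $\cA$ which extends
\[
\begin{pmatrix}M_\out\\-\eta_M\end{pmatrix}\colon M\to YM\oplus XYM\subseteq PYM.
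\]
Dually, for $N\in\cA$, let $\chi_N\colon IXN\to IN$ be the morphism in $\cA$ whose composite with the projection $IN\to N$ is
\[
IXN\twoheadrightarrow XN\oplus YXN\xrightarrow{(N_\inn,\,-\varepsilon_N)}N.
\]
Both are natural, so we obtain endofunctors of $\cA$ by setting
\[
\nu^-M=\Ker\xi_M,\qquad\tau^-M=\Coker\xi_M,\qquad\nu N=\Coker\chi_N.
\]
The summands of degree zero give morphisms in $\cC$
\[
p_M\colon\nu^-M\hookrightarrow PM\twoheadrightarrow M,\qquad q_N\colon N\hookrightarrow IN\twoheadrightarrow\nu N.
\]
\end{defn}

By Lemma \ref{basic}(v), $\xi_M$ maps the summand $X^nM$ to $X^nYM\oplus X^{n+1}YM$ with components $X^n(M_\out)$ and $-X^n(\eta_M)$. For species it is therefore the map $\xi$ of the introduction and of \cite{GKKP19}, whose overall sign is immaterial.

\begin{lem}\label{adjunction}
There is an adjunction $\nu\dashv\nu^-$. If $a\colon N\to\nu^-M$ and $b\colon\nu N\to M$ correspond under it, then $p_Ma=bq_N$.
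\end{lem}

\begin{proof}
A morphism $a\colon N\to\nu^-M$ is the same as a family $(\varphi_n\colon N\to X^nM)_{n\geq0}$ in $\cC$ with
\begin{equation}\label{phi}
\varphi_nN_\inn=X(\varphi_{n-1}),\qquad X^n(M_\out)\varphi_n=X^{n-1}(\eta_M)\varphi_{n-1}
\end{equation}
for all $n\geq0$, the right hand sides being zero for $n=0$. Indeed, the first equation says that $\varphi\colon N\to PM$ is a morphism in $\cA$, and the second says that $\xi_M\varphi=0$. Dually, a morphism $b\colon\nu N\to M$ is the same as a family $(\psi_n\colon Y^nN\to M)_{n\geq0}$ with
\begin{equation}\label{psi}
\psi_nY^n(N_\inn)=\psi_{n-1}Y^{n-1}(\varepsilon_N),\qquad M_\out\psi_n=Y(\psi_{n-1}).
\end{equation}
Here the first equation says that $\psi\chi_N=0$, and the second says that $\psi\colon IN\to M$ is a morphism in $\cA$.

Let $\psi_n$ be obtained from $\varphi_n$ by transposing $n$ times along $Y\dashv X$. We claim that this turns each equation of \eqref{phi} into the corresponding equation of \eqref{psi}. For the left hand sides this is naturality of the adjunction. The morphism $X(\varphi_{n-1})$ becomes $\varphi_{n-1}\varepsilon_N$ after one step, and $\psi_{n-1}Y^{n-1}(\varepsilon_N)$ after the other $n-1$ steps. The morphism $X^{n-1}(\eta_M)\varphi_{n-1}$ becomes $\eta_M\psi_{n-1}$ after $n-1$ steps, and $Y(\psi_{n-1})$ after the last one. This proves the claim. The resulting bijection is natural in $M$ and $N$, and $p_Ma=\varphi_0=\psi_0=bq_N$.
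\end{proof}

This bijection is self-dual, so the duality of Remark \ref{duality} interchanges its unit and counit.

\begin{lem}\label{key}
Let $M,N\in\cA$.
\begin{enumerate}[(i)]
\item We have $\nu^-M\in\Mono$, and $p_M$ induces a monomorphism $\bar p_M\colon\Top\nu^-M\to\soc M$. If $M\in\Epi$, then $\bar p_M$ is invertible and $\tau^-M=0$.
\item We have $\nu N\in\Epi$, and $q_N$ induces an epimorphism $\bar q_N\colon\Top N\to\soc\nu N$. If $N\in\Mono$, then $\bar q_N$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
By duality it is enough to prove (i). We use Lemma \ref{basic} throughout. The subobjects $\nu^-M\subseteq PM$ and $Z=\im\xi_M\subseteq PYM$ lie in $\Mono$. Hence $\Top$ takes $0\to\nu^-M\to PM\to Z\to0$ to an exact sequence
\begin{equation}\label{tops}
0\to\Top\nu^-M\to M\to\Top Z\to0,
\end{equation}
whose first map is induced by $p_M$. The map $\Top\xi_M=M_\out\colon M\to YM$ factors through the second map. So the first map lands in $\Ker M_\out=\soc M$.

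If $M\in\Epi$, then $\Top\tau^-M=\Coker M_\out=0$, whence $\tau^-M=0$. Then $Z=PYM$, and the second map of \eqref{tops} is $M_\out$ itself. Its kernel is $\soc M$, so $\bar p_M$ is invertible.
\end{proof}

\begin{ex}
Let $Q=(\mathtt{1}\to\mathtt{2}\to\mathtt{3})$, and let all algebras and bimodules be equal to one algebra $A$. For $M=(M_\mathtt{1}\xrightarrow{a}M_\mathtt{2}\xrightarrow{b}M_\mathtt{3})$ one finds $\nu^-M=(\Ker a\subseteq\Ker ba\subseteq M_\mathtt{1})$. The map $\bar p_M$ is the inclusion
\[
(\Ker a,\ \im a\cap\Ker b,\ \im ba)\subseteq(\Ker a,\ \Ker b,\ M_\mathtt{3}),
\]
which is an equality when $a$ and $b$ are surjective.
\end{ex}

\begin{prop}\label{equivalence}
Let $c_M\colon\nu\nu^-M\to M$ be the counit of $\nu\dashv\nu^-$.
\begin{enumerate}[(i)]
\item The morphism $c_M$ is a monomorphism. It is invertible if and only if $M\in\Epi$.
\item The functor $\nu^-$ preserves short exact sequences whose first term lies in $\Epi$. Moreover, $\nu^-(\Coker c_M)=0$.
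\item The functors $\nu$ and $\nu^-$ restrict to inverse exact equivalences between $\Mono$ and $\Epi$. In particular, $\Mono$ is the essential image of $\nu^-$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma \ref{adjunction} gives $c_Mq_{\nu^-M}=p_M$, and therefore
\[
\soc(c_M)\circ\bar q_{\nu^-M}=\bar p_M.
\]
By Lemma \ref{key}, $\bar q_{\nu^-M}$ is invertible and $\bar p_M$ is a monomorphism. So $\soc(c_M)$ is a monomorphism. The duals of Lemma \ref{basic}(ii) and (iii) give $\soc\Ker c_M=0$ and then $\Ker c_M=0$. We obtain an exact sequence
\begin{equation}\label{counit}
0\to\nu\nu^-M\xrightarrow{c_M}M\to\Coker c_M\to0.
\end{equation}
Its first term lies in $\Epi$, so it stays exact under $\soc$. If $M\in\Epi$, then $\bar p_M$ is invertible, and hence so is $\soc(c_M)$. Thus $\soc\Coker c_M=0$, and $\Coker c_M=0$. Conversely, if $c_M$ is invertible, then $M\cong\nu\nu^-M$ lies in $\Epi$.

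(ii) Since $P$ and $PY$ are exact, the snake lemma for $\xi$ turns a short exact sequence $0\to K\to M\to N\to0$ into an exact sequence
\[
0\to\nu^-K\to\nu^-M\to\nu^-N\to\tau^-K.
\]
If $K\in\Epi$, the last term is zero by Lemma \ref{key}. In particular, \eqref{counit} stays exact under $\nu^-$. As $\nu^-(c_M)$ is a split epimorphism by the triangle identity, $\nu^-(\Coker c_M)=0$.

(iii) By Lemma \ref{key}, the two functors take values in the stated subcategories. By (i) and its dual, the counit is invertible on $\Epi$ and the unit is invertible on $\Mono$. Exactness follows from (ii) and its dual.
\end{proof}

\begin{thm}\label{main}
Under Assumption \ref{setup}, the following statements and their duals hold.
\begin{enumerate}[(i)]
\item If $\cA$ has almost split sequences, then so do $\Mono$ and $\Epi$.
\item Let $g\colon A\to A'$ be right almost split in $\cA$. Then $\nu^-g$ is right almost split in $\Mono$ if $A'\in\Epi$, and is a split epimorphism otherwise.
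\item If an almost split sequence in $\cA$ ends in a non-projective object $A'$ of $\Epi$, then its image under $\nu^-$ is almost split in $\Mono$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{equivalence}, Theorem \ref{transfer} applies to $\nu\dashv\nu^-$ with $\cS=\Mono$. This gives (ii). In (iii), the exact equivalence $\nu^-\colon\Epi\to\Mono$ takes a non-split short exact sequence ending in $A'$ to one ending in $\nu^-A'$. So Theorem \ref{transfer}(iii) gives the claim.

For (i), let $N$ be indecomposable and not projective in $\Mono$. Then $\nu N$ is indecomposable and not projective in $\Epi$, hence not projective in $\cA$. Applying (iii) to the almost split sequence of $\cA$ ending in $\nu N$ gives an almost split sequence in $\Mono$ ending in $\nu^-\nu N\cong N$. Dually, each indecomposable non-injective object of $\Epi$ is the first term of an almost split sequence in $\Epi$. The exact equivalence between $\Mono$ and $\Epi$ carries each of these two properties to the other category.
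\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Example \ref{species}, Theorem \ref{main} applies to $\rep(\Lambda)$ and to $\rep_\fd(\Lambda)$. It remains to see that $\rep_\fd(\Lambda)$ has almost split sequences. We use the classical theorem of Auslander and Reiten: if an algebra $T$ over a field has orthogonal idempotents $e_\vi$ such that $T=\coprod_{\vi,\vj}e_\vj Te_\vi$ and all $Te_\vi$ and $e_\vi T$ are finite dimensional, then the category of finite dimensional unitary $T$-modules has almost split sequences. See \cite{AR74}, or \cite[Section V.1]{ARS95} for finite dimensional $T$. Take $T=\coprod_p\Lambda_p$, where $p$ runs over the paths of $Q$ and $\Lambda_p$ is the tensor product of the bimodules along $p$, and let $e_\vi$ be the identity of $\Lambda_\vi$. The hypothesis holds because $Q$ is locally bounded, and the module category in question is $\rep_\fd(\Lambda)$.
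\end{proof}

\section{Almost split sequences from the preprojective algebra}\label{sec:preprojective}

\begin{defn}
Let $\cA^\Pi$ be the category of pairs $(M,y)$, where $M\in\cA$ and $y\colon YM\to M$ is a morphism in $\cC$ satisfying the \emphbf{preprojective relation}
\[
yM_\out=M_\inn X(y)\eta_M.
\]
A morphism $(M,y)\to(M',y')$ is a morphism $a\colon M\to M'$ in $\cA$ with $ay=y'Y(a)$.
\end{defn}

This is the category $\cC^{\Pi(X)}$ of \cite[Section 7]{GKKP19}. For a species it is the category $\modu\Pi(\Lambda)$ of those modules over the preprojective algebra which are finite dimensional at each vertex. As $X$ and $Y$ are exact, kernels and cokernels formed in $\cC$ inherit the structure maps and the relation. So $\cA^\Pi$ is abelian, and the forgetful functor $g^*\colon\cA^\Pi\to\cA$ is exact.

For quivers the next result is due to Ringel \cite{Rin98}. We read it off from the presentation of $\tau^-$, in the spirit of Crawley-Boevey \cite{CB99}.

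\begin{prop}\label{ringel}
The category $\cA^\Pi$ is isomorphic to the category of pairs $(M,t)$ with $M\in\cA$ and $t\in\cA(\tau^-M,M)$, where a morphism $(M,t)\to(M',t')$ is an $a\in\cA(M,M')$ with $at=t'\tau^-(a)$. The isomorphism commutes with the forgetful functors to $\cA$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(v), a morphism $PYM\to M'$ in $\cA$ is the same as a morphism $y\colon YM\to M'$ in $\cC$. Its composite with $\xi_M$ is zero if and only if it is zero on the summand $M$, where it equals $yM_\out-M'_\inn X(y)\eta_M$. Hence
\[
\cA(\tau^-M,M')\cong\{y\in\cC(YM,M')\mid yM_\out=M'_\inn X(y)\eta_M\},
\]
naturally in $M$ and $M'$. The case $M'=M$ matches the objects of the two categories, and naturality matches their morphisms.
\end{proof}

The adjunction in the following proof is the one used in \cite[Section 7]{GKKP19}.

\begin{thm}\label{preproj}
Under Assumption \ref{setup}, let $0\to B''\to B\to B'\to0$ be almost split in $\cA^\Pi$, and consider the sequence
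\[
0\to\nu^-g^*B''\to\nu^-g^*B\to\nu^-g^*B'\to0.
\]
If $g^*B'\notin\Epi$, then it is split exact. If $g^*B'\in\Epi$ and $\nu^-g^*B'$ is not projective (in $\cA$ or in $\Mono$), then it is almost split in $\Mono$. The dual statement holds for $\nu g^*$.
\end{thm}

\begin{proof}
We view $\cA^\Pi$ as in Proposition \ref{ringel}, and set $LN=(\nu N,0)$ and $R=\nu^-g^*$. Lemma \ref{key} gives $\tau^-\nu N=0$. So for every $D\in\cA^\Pi$ we have
\[
\cA^\Pi(LN,D)=\cA(\nu N,g^*D)\cong\cA(N,RD).
\]
Thus $L\dashv R$, and $g^*$ sends the counit at $D$ to $c_{g^*D}$. Since $g^*$ is exact and faithful, Proposition \ref{equivalence} shows that the hypotheses of Theorem \ref{transfer} hold, and that the counit at $B'$ is invertible exactly when $g^*B'\in\Epi$. The essential image of $R$ is $\Mono$, because $RL=\nu^-\nu$.

If $RB'$ is not projective, then $\cA$ contains a non-split epimorphism $M\to RB'$. Compose it with the epimorphism $PM\to M$ which extends $\id_M$. This gives a non-split epimorphism $PM\to RB'$ with $PM\in\Mono$. Both claims now follow from Theorem \ref{transfer}(iii).

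Finally, let $x=X(y)\eta_M\colon M\to XM$ be the adjoint of $y$. The preprojective relation reads $yM_\out=M_\inn x$. It is invariant under the duality of Remark \ref{duality}, which interchanges $x$ and $y$, so the dual statement follows.
\end{proof}

By Example \ref{species}, Theorem \ref{B} is a special case of Proposition \ref{ringel} and Theorem \ref{preproj}.

\end{document}
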